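\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}{\mathbin{\vdash\mspace{-8.0mu}\dashv}}
\newcommand{\IS}{\mathcal{IS}}
\newcommand{\Lie}{\mathcal{L}_{\R}((A))}
\newcommand{\Err}{\mathcal{E}}

\title{A short proof of the Ninomiya--Ninomiya theorem\\
on compositions of integration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ninomiya--Ninomiya weak approximation of stochastic differential
equations rests on an $L^p$ estimate which compares a composition of
numerical ODE steps with the flow of a truncated
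Baker--Campbell--Hausdorff series. We derive this estimate from one
telescoping sum and Taylor's formula in one variable. The proof uses no
stability estimate for the flows or for the schemes. It also gives a
pathwise bound with a universal constant, and it replaces the
exponential moments of the original statement by a moment of order
$p(m+1)$, where $m$ is the order of the schemes. This order of moment
cannot be lowered.
\end{abstract}

\section{Introduction}
\subsection{The problem and background}
\subsubsection{The problem}

Consider the Stratonovich equation
\begin{equation}\label{SDE}
  X(t,x)=x+\sum_{i=0}^d\int_0^tV_i(X(u,x))\circ dB^i(u),
\end{equation}
in which $(B^1,\dots,B^d)$ is a standard Brownian motion and $B^0(t)=t$.
The coefficients $V_i$ belong to $C_b^\infty(\R^N;\R^N)$, the space of
smooth maps which are bounded together with all their derivatives. To
compute $(P_sf)(x)=E[f(X(s,x))]$ for a short time $s$, M.~Ninomiya and
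S.~Ninomiya~\cite{NN} draw $M$ random vector fields and take one step of
an ODE solver of order $m$ along each of them. Their main theorem
\cite[Theorem~1.3]{NN} says that the result differs by $O(s^{(m+1)/2})$
from the exact flow of a single random vector field, which can be
calculated in a free Lie algebra. Our problem is to prove that theorem
as simply as possible.

\subsubsection{Background}

The algorithm of~\cite{NN}, like that of~\cite{NV}, belongs to the family
of methods begun by Kusuoka~\cite{K01,K04} and by Lyons and
Victoir~\cite{LV}. A recent account is given in~\cite{NS}.

The proof in \cite[Section~2]{NN} passes through the composition of the
$M$ exact flows and uses seven auxiliary statements. Six of them compare
this composition with the single flow, by an induction on $M$ which
carries a truncated Baker--Campbell--Hausdorff series along. The seventh
is a stability estimate based on Gronwall's inequality. It is used in a
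second induction to compare the exact composition with the numerical
one, and this is where exponential moments are needed.

For exact flows, deterministic estimates of this kind are well known;
see Strichartz~\cite{Str}, Bailleul~\cite{Bai}, Driver~\cite{Dri}, and
Beauchard, Le Borgne and Marbach~\cite{BLM}. The shortest treatment we
know, and the closest to ours, is that of Lejay
\cite[Sections~2.5 and~2.6]{Lej}. He splits the product of a graded
algebra into a truncated part and an overflow, proves a Taylor formula
with exact remainder adapted to this splitting, and telescopes it to
compare two exact flows with one. This keeps the number of derivatives
low. Numerical schemes and moments do not enter that formula. For the
effect of Runge--Kutta steps on the weak error, analysed on test
functions, see~\cite{TK} and~\cite{OTV}.

\subsubsection{Our results}

Section~\ref{sec:proof} contains a complete proof of the theorem. Three
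observations make it short.
\begin{enumerate}
\item The error of each numerical step can be carried to the end by the
  Taylor polynomials of the remaining steps. These are explicit maps,
  whose Lipschitz constants are given by the Leibniz rule. The
  composition of the exact flows then never appears, and the half of the
  original proof which depends on Gronwall's inequality is not needed.
\item All the random vector fields lie in one finite-dimensional space,
  so the hypothesis on their $C^{m+1}$ norms controls all their
  derivatives. There is thus no reason to economize on derivatives. We
  need neither a graded Taylor formula nor a truncation between steps.
\item The algebra can then be postponed to the end, where it reduces to
  $\exp\circ\log=\mathrm{id}$.
\end{enumerate}

The ingredients are classical. Expanding a composition of flows as a
product of Lie series in the reverse order goes back to Gr\"obner (see
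\cite[Section~III.5]{HLW}). Taylor's formula along a flow is also the
starting point of~\cite{K04} and~\cite{NN}, it is combined with the order
of a Runge--Kutta method in~\cite{OTV}, and our telescoping sum follows
the same pattern as that of~\cite{Lej}. What we contribute is the
reduction of the whole theorem to these ingredients, together with the
sharper form given in Theorem~\ref{thm:path}.

\subsection{Notation}

We mostly keep the symbols of~\cite{NN}. Let
$\R\langle\langle A\rangle\rangle$ be the algebra of real formal series in
the non-commuting letters $A=\{v_0,\dots,v_d\}$. Give $v_0$ the weight $2$
and the other letters the weight $1$. The weight of a word is the sum of
the weights of its letters. The map $j_n$ deletes all words of weight
greater than $n$, and its kernel is a two-sided ideal. The map $\Psi_s$
multiplies each word of weight $k$ by $s^{k/2}$. On series, $\exp$ and
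$\log$ are the mutually inverse maps given by the usual power series. A
series belongs to $\Lie$ if each of its homogeneous components is a
linear combination of letters and their iterated commutators.

A vector field $W$ acts on smooth functions, scalar or vector valued, by
$WF=\sum_jW^j\partial_jF$. If $I$ is the identity map of $\R^N$, then
$WI=W$. Let $\Phi$ be the unital algebra homomorphism from polynomials in
$A$ to differential operators for which $\Phi(v_i)=V_i$, and let
$\Phi_s=\Phi\circ\Psi_s$. This is again a homomorphism, and it sends Lie
polynomials to vector fields in $C_b^\infty(\R^N;\R^N)$. For such a field
$W$, the map $\exp(W)\colon\R^N\to\R^N$ is its flow at time one.

We write $\|F\|=\sup_x|F(x)|$ and $\|F\|_{C^n}=\sum_{k=0}^n\|F^{(k)}\|$,
where the $k$th differential $F^{(k)}(x)$ is measured by its norm as a
multilinear map. The Leibniz rule gives
\begin{equation}\label{Leibniz}
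  \|WF\|_{C^n}\le 2^n\|W\|_{C^n}\|F\|_{C^{n+1}}.
\end{equation}

\subsection{Main results}

The two definitions below come from~\cite{NN}.

\begin{definition}
Suppose that $g$ assigns a map $g(W)\colon\R^N\to\R^N$ to each
$W\in C_b^\infty(\R^N;\R^N)$. We write $g\in\IS(m)$, and call $g$ an
integration scheme of order $m$, if for some constant $\kappa$ and all $W$
\begin{equation}\label{IS}
  \|g(W)-\exp(W)\|\le\kappa\|W\|_{C^{m+1}}^{m+1}.
\end{equation}
\end{definition}

The exact flow $g=\exp$ is such a scheme, with $\kappa=0$.

\begin{definition}
For $z_1,\dots,z_n\in\Lie$, set
$z_1\hd\cdots\hd z_n=\log(\exp(z_1)\cdots\exp(z_n))$.
\end{definition}

The Baker--Campbell--Hausdorff theorem \cite[Chapter~II, \S6]{Bou} asserts
that this series lies in $\Lie$. We use it only to know that $\Phi_s(H)$
below is a vector field, which the statement itself requires.

\begin{theorem}[{\cite[Theorem~1.3]{NN}}]\label{thm:main}
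Let $m\ge1$ and $M\ge2$. Let $Z_1,\dots,Z_M$ be random elements of $\Lie$
with $Z_i=j_mZ_i$, and suppose that
\begin{equation}\label{moment}
  E\Big[\exp\Big(a\sum_{i=1}^M\|\Phi_s(Z_i)\|_{C^{m+1}}\Big)\Big]<\infty
  \qquad(a>0,\ 0<s\le1).
\end{equation}
Given $g_1,\dots,g_M\in\IS(m)$, put $H=j_m(Z_M\hd\cdots\hd Z_1)$ and
\[
  \Err_s=\sup_{x\in\R^N}\big|g_1(\Phi_s(Z_1))\circ\cdots\circ
  g_M(\Phi_s(Z_M))(x)-\exp(\Phi_s(H))(x)\big|.
\]
Then for each $p\in[1,\infty)$ there is a constant $C$ such that
\begin{equation}\label{main}
  \|\Err_s\|_{L^p}\le Cs^{(m+1)/2}\qquad(0<s\le1).
\end{equation}
\end{theorem}

In~\cite{NN} the coefficients of the $Z_i$ are also assumed to be
integrable; we do not need this. Condition~\eqref{IS} does not force
$\Err_s$ to be measurable. This does no harm, since we bound $\Err_s$ at
every sample point by a random variable which satisfies~\eqref{main}.

The constant in~\eqref{main} is described in~\cite{NN} as depending only
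on $m$ and $M$. That must be understood with $p$, the vector fields, the
schemes and the law of the $Z_i$ held fixed (see
Remark~\ref{rem:sharp}). The next theorem separates these data from a
factor which depends on $m$ and $M$ alone. Let $Z_{i,k}$ be the component
of $Z_i$ of weight $k$, and set
\[
  X_{i,k}=\Phi(Z_{i,k}),\qquad
  R_r=1+\sum_{i=1}^M\sum_{k=1}^m\|X_{i,k}\|_{C^r}.
\]
From now on $\kappa$ is a constant with which~\eqref{IS} holds for all of
$g_1,\dots,g_M$.

\begin{theorem}\label{thm:path}
There are an integer $r$ and a constant $C_{m,M}$, both determined by $m$
and $M$ alone, with the following property. In the setting of
Theorem~\ref{thm:main}, but without~\eqref{moment},
\begin{equation}\label{path}
  \Err_s\le C_{m,M}(1+\kappa)R_r^{m+1}s^{(m+1)/2}\qquad(0<s\le1)
\end{equation}
at every sample point. In particular, \eqref{main} holds as soon as
$\|\Phi_s(Z_i)\|_{C^{m+1}}\in L^{p(m+1)}$ for all $i$ and all $s\in(0,1]$.
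\end{theorem}

The same argument gives the weak error of one step for a smooth test
function. Let $Z_j=c_jv_0+\sum_{i=1}^dS^i_jv_i$, with real numbers $c_j$
and Gaussian variables $S^i_j$ chosen so that
\begin{equation}\label{match}
  E\big[j_m(\exp(Z_1)\cdots\exp(Z_M))\big]
  =j_m\exp\Big(v_0+\frac12\sum_{i=1}^dv_i^2\Big).
\end{equation}

\begin{corollary}\label{cor}
For these $Z_j$, for $g_1,\dots,g_M\in\IS(m)$ and for
$f\in C_b^\infty(\R^N;\R)$, let
\[
  (Q_{(s)}f)(x)=E\big[f\big(g_1(\Phi_s(Z_1))\circ\cdots\circ
  g_M(\Phi_s(Z_M))(x)\big)\big],
\]
the integrand being assumed measurable. Then
$\|P_sf-Q_{(s)}f\|\le C_fs^{(m+1)/2}$ for $0<s\le1$, with $C_f$
independent of $s$.
\end{corollary}

\begin{remark}
Unlike \cite[Corollary~1.4]{NN}, this does not assume the UFG condition.
Our $C_f$ involves higher derivatives of $f$, and we claim no bound in
terms of the gradient alone. The solution of~\eqref{match} for $m=5$,
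$M=2$, and the fact that Runge--Kutta methods satisfy~\eqref{IS}, are
separate results of~\cite{NN}. They are neither used nor reproved here.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $T(z)=\sum_{k=0}^mz^k/k!$, where $z$ is a series or a differential
operator. Fix a sample point and $s\in(0,1]$, and put
\[
  \Pi_0=1,\quad \Pi_i=T(Z_i)\Pi_{i-1},\quad F_i=\Phi_s(\Pi_i)I,\quad
  W_i=\Phi_s(Z_i),\quad W_*=\Phi_s(H).
\]
Thus $F_0=I$ and $F_i=T(W_i)F_{i-1}$. Starting from $y_M=x$, the algorithm
visits the points $y_{i-1}=g_i(W_i)(y_i)$ and ends at $y_0$. The
differences $F_{i-1}(y_{i-1})-F_i(y_i)$ add up to $y_0-F_M(x)$, and
therefore
\begin{equation}\label{split}
\begin{split}
  y_0-\exp(W_*)(x)
  ={}&\sum_{i=1}^M\big(F_{i-1}\circ g_i(W_i)-T(W_i)F_{i-1}\big)(y_i)\\
  &+\big(T(W_*)I-\exp(W_*)\big)(x)+\big(\Phi_s(\Pi_M-T(H))I\big)(x).
\end{split}
\end{equation}
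We estimate the right-hand side with Lemmas~\ref{lem:step}
and~\ref{lem:weight}. Lemma~\ref{lem:moment} supplies the moments.

\begin{lemma}\label{lem:step}
If $g$ satisfies~\eqref{IS}, $W\in C_b^\infty(\R^N;\R^N)$ and $F$ is
smooth, then
\[
  \|F\circ g(W)-T(W)F\|
  \le\kappa\|F^{(1)}\|\,\|W\|_{C^{m+1}}^{m+1}+\|W^{m+1}F\|.
\]
\end{lemma}

\begin{proof}
The first term bounds $\|F\circ g(W)-F\circ\exp(W)\|$, by the mean value
inequality. The second bounds $\|F\circ\exp(W)-T(W)F\|$, by Taylor's
formula on $[0,1]$ for the function $t\mapsto F(\exp(tW)(x))$, whose $k$th
derivative is $(W^kF)(\exp(tW)(x))$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $U$ be a real non-commutative polynomial of degree at most $q$ in the
$Z_{i,k}$, and suppose that $j_{n-1}U=0$, where $n\ge1$. With
$\rho=\sqrt s\,R_{m+q}$ we have
\[
  \|\Phi_s(U)I\|_{C^{m+1}}\le C\rho^n(1+\rho)^{mq},
\]
where $C$ depends only on $m$, $q$ and the coefficients of the polynomial.
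\end{lemma}

\begin{proof}
A monomial $Z_{i_1,k_1}\cdots Z_{i_l,k_l}$ of $U$ is homogeneous of weight
$k=k_1+\dots+k_l$, and $l\le k\le mq$. The terms with $k<n$ add up to
$j_{n-1}U=0$ and can be discarded. For the others $1\le l\le q$, and
$l-1$ applications of~\eqref{Leibniz} give
\begin{equation}\label{monomial}
  \|\Phi_s(Z_{i_1,k_1}\cdots Z_{i_l,k_l})I\|_{C^{m+1}}
  =s^{k/2}\|X_{i_1,k_1}\cdots X_{i_l,k_l}I\|_{C^{m+1}}
  \le Cs^{k/2}R_{m+q}^{\,l}\le C\rho^k.
\end{equation}
Summing these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:moment}
For every $r$ there is a non-random constant $C'$ such that
\[
  R_r\le1+C'\sum_{i=1}^M\sum_{j=1}^m\|\Phi_{j/m}(Z_i)\|_{C^{m+1}}.
\]
\end{lemma}

\begin{proof}
The equations $\Phi_{j/m}(Z_i)=\sum_{k=1}^m(j/m)^{k/2}X_{i,k}$,
$j=1,\dots,m$, form an invertible Vandermonde system. Hence each
$X_{i,k}$ is a fixed linear combination of the $\Phi_{j/m}(Z_i)$. All
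these fields lie in the span of the finitely many fields $\Phi(z)$, where
$z$ is a letter or an iterated commutator of weight at most $m$. On this
non-random finite-dimensional space the norms $\|\cdot\|_{C^r}$ and
$\|\cdot\|_{C^{m+1}}$ are equivalent.
\end{proof}

We now return to~\eqref{split}. Apply Lemma~\ref{lem:step} to each term
of the sum, and once more with $F=I$ and $g=\exp$. We obtain
\begin{equation}\label{bound}
\begin{split}
  \Err_s\le{}&\sum_{i=1}^M\Big(\kappa\|F_{i-1}^{(1)}\|\,
  \|W_i\|_{C^{m+1}}^{m+1}+\|\Phi_s(Z_i^{m+1}\Pi_{i-1})I\|\Big)\\
  &+\|\Phi_s(H^{m+1})I\|+\|\Phi_s(\Pi_M-T(H))I\|.
\end{split}
\end{equation}
Write $\equiv$ for equality modulo the ideal $\ker j_m$. A series $z$
without constant term satisfies $z^{m+1}\equiv0$ and $T(z)\equiv\exp(z)$.
Hence
\[
  T(H)\equiv\exp(Z_M\hd\cdots\hd Z_1)=\exp(Z_M)\cdots\exp(Z_1)\equiv\Pi_M,
\]
and $j_m$ annihilates each of
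\begin{equation}\label{list}
  Z_i^{m+1}\Pi_{i-1}\quad(1\le i\le M),\qquad H^{m+1},\qquad \Pi_M-T(H).
\end{equation}
These are polynomials in the $Z_{i,k}$ which depend only on $m$ and $M$.
Indeed, this is clear for $Z_i$ and $\Pi_i$, and $H$ consists of the terms
of weight at most $m$ in $\sum_{l=1}^m(-1)^{l-1}(\Pi_M-1)^l/l$. Let $q$ be
the largest degree in~\eqref{list}, and let $r=m+q$ and
$\rho=\sqrt s\,R_r$.

Lemma~\ref{lem:weight} applies to the polynomials~\eqref{list} with
$n=m+1$. It also applies to $\Pi_{i-1}-1$ with $n=1$, which gives
$\|F_{i-1}^{(1)}\|\le1+C\rho(1+\rho)^{mq}$. Finally,
$\|W_i\|_{C^{m+1}}\le\rho$ because $W_i=\sum_ks^{k/2}X_{i,k}$. So
\eqref{bound} yields
\begin{equation}\label{final}
  \Err_s\le C(1+\kappa)\rho^{m+1}(1+\rho)^{mq+1}
  \le C(1+\kappa)(1+R_r)^{mq+m+2}\,s^{(m+1)/2},
\end{equation}
where $C$ depends only on $m$ and $M$. By Lemma~\ref{lem:moment}
and~\eqref{moment}, $R_r$ has moments of all orders. Taking $L^p$ norms
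proves Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:path}}\label{sec:path}

Keep $r$ and $\rho$ as above. We must show that
$\Err_s\le C_{m,M}(1+\kappa)\rho^{m+1}$. For $\rho\le1$ this follows from
the first inequality in~\eqref{final}, which was obtained
without~\eqref{moment}.

For $\rho>1$ it is enough to see how far the two maps move $x$. A flow
$\exp(W)$ moves no point by more than $\|W\|$, so~\eqref{IS} gives
\[
  |y_0-x|\le\sum_{i=1}^M|y_{i-1}-y_i|\le M(\rho+\kappa\rho^{m+1}).
\]
The monomials of $H$ have weights between $1$ and $m$,
so~\eqref{monomial} gives
\[
  |\exp(W_*)(x)-x|\le\|W_*\|\le C\rho^m
\]
with $C$ depending only on $m$ and $M$. Adding the two bounds
proves~\eqref{path}. The last assertion of the theorem follows from
Lemma~\ref{lem:moment}.\qed

\begin{remark}\label{rem:sharp}
Let $N=1$ and let $V_1$ be the constant field $1$. Take $Z_1=\xi v_1$ for
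a real random variable $\xi$, and
\[
  g_1(W)(x)=\exp(W)(x)+\kappa\|W\|_{C^{m+1}}^{m+1},\qquad\kappa>0.
\]
For $i\ge2$ take $Z_i=0$ and $g_i=\exp$. Then $R_r=1+|\xi|$ and
\[
  \Err_s=\kappa|\xi|^{m+1}s^{(m+1)/2}.
\]
Hence the exponents of $R_r$ and $s$ in~\eqref{path} and the order
$p(m+1)$ of the moment are optimal. The example also shows that the
constant in~\eqref{main} has to depend on $p$, on the schemes and on the
law of the $Z_i$.
\end{remark}

\section{Application: proof of Corollary~\ref{cor}}\label{sec:appl}

By one more use of~\eqref{Leibniz}, Lemma~\ref{lem:weight} remains true
with $f$ in place of $I$, and with a constant which now depends on $f$.
Form the telescoping sum of Section~\ref{sec:proof} with
$F_i=\Phi_s(\Pi_i)f$, estimate its terms as before, and apply
Lemma~\ref{lem:weight} also to $\Pi_M-j_m\Pi_M$. This gives, for every $x$,
\begin{equation}\label{weak}
  \big|f(y_0)-(\Phi_s(j_m\Pi_M)f)(x)\big|
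  \le C_f(1+\kappa)(1+R_r)^{mq+m+2}s^{(m+1)/2}.
\end{equation}
The right-hand side is integrable because the $S^i_j$ are Gaussian.

Reversal of words is an anti-automorphism which commutes with $j_m$ and
fixes each $Z_j$, as well as $v_0+\frac12\sum_iv_i^2$. Applying it
to~\eqref{match}, we find
\[
  E[j_m\Pi_M]=E\big[j_m(\exp(Z_M)\cdots\exp(Z_1))\big]
  =j_m\exp\Big(v_0+\frac12\sum_{i=1}^dv_i^2\Big).
\]
Let $L=V_0+\frac12\sum_{i=1}^dV_i^2$ and $n=\lfloor m/2\rfloor$. Taking
expectations in~\eqref{weak} shows that
\[
  \Big\|Q_{(s)}f-\sum_{k=0}^n\frac{s^k}{k!}L^kf\Big\|=O(s^{(m+1)/2}).
\]
On the other hand, It\^o's formula gives $P_sf=f+\int_0^sP_tLf\,dt$. By
iteration, $P_sf$ differs from the same sum by at most
$s^{n+1}\|L^{n+1}f\|$. Since $n+1\ge(m+1)/2$, the corollary follows.\qed

\end{document}
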